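\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}

\title{Packing finite cuts in infinite digraphs with edge-ends:\\ the theorems of Fulkerson and Lucchesi--Younger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Menger and Lov\'asz--Cherkassky, in which paths are packed and cuts certify optimality, have structural versions for infinite graphs and their edge-ends. This paper deals with the opposite duality, in which \textit{finite cuts} are packed and the certificate is a connecting edge set that may run through edge-ends. We prove Fulkerson's optimal arborescence theorem, in the structural form of Erd\H{o}s and Menger, for digraphs of any cardinality and with no assumption on their edge-ends. From the same method we obtain the nested version of Heuer's Infinite Lucchesi--Younger Conjecture for every digraph in which no end is a limit of both sources and sinks. This covers all rooted digraphs, as well as two cases due to Gollin and Heuer: rayless digraphs and digraphs with a finite dijoin.
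\end{abstract}

\section{Introduction}

The digraphs in this paper have no loops, but they may have parallel edges and any cardinality. Unless they are called directed, paths, components and connectedness refer to the underlying graph, and we assume that our digraphs are connected. Fix a digraph $D=(V,E)$, and write $t(e)$ and $h(e)$ for the tail and the head of an edge $e$. For $X\subseteq V$, the sets of edges that \textbf{enter} and \textbf{leave} $X$ are denoted by $\delta^-(X)$ and $\delta^+(X)$, and their union is the \textbf{cut} $\delta(X)$. An edge set enters $X$ if one of its edges does. An edge set \textbf{lies on} a family of disjoint edge sets if it consists of exactly one edge from each of them.

A \textbf{ray} is a one-way infinite path. Two rays belong to the same \textbf{end} if no finite vertex set separates their tails, and to the same \textbf{edge-end} if no finite edge set does. The latter notion is due to Hahn, Laviolette and \v{S}ir\'a\v{n} \cite{edgeends}. Given an end $\omega$ and a finite $S\subseteq V$, we write $C(S,\omega)$ for the vertex set of the component of $D- S$ in which the rays of $\omega$ have their tails. For an edge-end $\omega$ and a finite $K\subseteq E$, the set $C_E(K,\omega)$ is defined in the same way. These sets are the \textbf{neighborhoods} of $\omega$.

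When a min-max theorem is extended to infinite graphs, an equality of cardinals says little. Following Erd\H{o}s, one asks instead for a packing and a cover such that the second lies on the first. For Menger's Theorem this was achieved by Aharoni and Berger \cite{erdosmenger}, and for the Lov\'asz--Cherkassky Theorem by Jo\'o \cite{joo}. Ends were admitted as terminals by Bruhn, Diestel and Stein \cite{bds} and by Jacobs, Jo\'o, Knappe, Kurkofka and Melcher \cite{jacobs}. Aurichi and Real \cite{aurichireal} then showed that edge-ends give the appropriate setting for the edge versions of both theorems in arbitrary graphs.

In all these results, paths are packed and cuts are the certificates. The finite theory of edge-connectivity also has theorems in which the roles are exchanged, notably the optimal arborescence theorem of Bock \cite{bock} and Fulkerson \cite{fulkerson} and the Lucchesi--Younger Theorem \cite{ly}. Our first result extends the former to all cardinalities.

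Given $r\in V$, an $r$\textbf{-set} is a nonempty set $X\subseteq V\setminus\{r\}$ for which $\delta(X)$ is finite. In the spirit of Gollin and Heuer \cite{branching}, we call $F\subseteq E$ a \textbf{pseudo-arborescence} with root $r$ if it enters every $r$-set and is $\subseteq$-minimal with this property. In finite digraphs, these are the spanning arborescences. A family of sets is \textbf{laminar} if any two of its members are disjoint or comparable.

\begin{theorem}[Fulkerson's Theorem for infinite digraphs]\label{t1}
Let $D$ be a digraph in which every vertex is reached from $r$ by a directed path, and fix a cost function $c:E\to\{0,1,2,\dots\}$. Then, there are a pseudo-arborescence $F$ with root $r$ and a function $y$ from the $r$-sets to $\{0,1,2,\dots\}$, with laminar support, such that:
\begin{itemize}
\item[$i)$] $\sum\{y(X): e\in\delta^-(X)\}\leq c(e)$ for every $e\in E$, with equality if $e\in F$;
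\item[$ii)$] exactly one edge of $F$ enters $X$ whenever $y(X)>0$.
\end{itemize}
\end{theorem}

No finite cut separates two rays of the same edge-end. Hence, a pseudo-arborescence may arrive at an edge-end along one ray and depart along another. Figure \ref{ladder} shows that this must be allowed: Theorem \ref{t1} fails for ordinary arborescences.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex]
\foreach \x in {0,1,2,3,4}{
  \fill (1.5*\x,1) circle (2pt); \fill (1.5*\x,0) circle (2pt);
  \draw[->] (1.5*\x,0.9) -- (1.5*\x,0.1);
  \draw[->,line width=1.5pt] (1.5*\x+0.1,1) -- (1.5*\x+1.4,1);
  \draw[<-,line width=1.5pt] (1.5*\x+0.1,0) -- (1.5*\x+1.4,0);
}
\node[left] at (0,1) {$r$};
\node at (8,1) {$\cdots$}; \node at (8,0) {$\cdots$};
\end{tikzpicture}
\caption{Thick edges cost $0$ and rungs cost $1$. A thick edge enters every $r$-set, which forces $y=0$. Thus, $F$ consists of the two rays, joined only through their common edge-end.}
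\label{ladder}
\end{figure}

Unlike the theorems in \cite{aurichireal}, the above statement has no topological hypothesis that would allow us to cut the edge-ends off. The finite proof is not available either. It repeatedly increases $y$ on a minimal set not yet entered by a saturated edge, whereas a tree with all degrees infinite has no minimal $r$-set at all. Compactness alone also does not suffice, since a limit of finite cuts may be infinite. We shall instead choose the sets from the outside inwards, after a transfinite pruning has identified those whose interior can be completed later.

For the second result, call a nonempty cut $\delta(X)$ a \textbf{dicut} if $\delta^+(X)=\emptyset$. When this dicut is finite, we say that $X$ is a \textbf{sink} and that $V\setminus X$ is a \textbf{source}. Two cuts are \textbf{nested} if a side of one is contained in a side of the other, and they \textbf{cross} otherwise. An \textbf{optimal pair} $(F,\B)$ consists of a family $\B$ of disjoint finite dicuts and an edge set $F$ that lies on $\B$ and meets every finite dicut. The pair is \textbf{nested} if the members of $\B$ are pairwise nested.

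Heuer's Infinite Lucchesi--Younger Conjecture asserts that every digraph has an optimal pair, and its stronger form asks for a nested one \cite[Conjectures 1.3 and 1.5]{gollinheuer}. Gollin and Heuer proved the stronger form when a finite edge set meets all finite dicuts, and when every edge belongs to only finitely many minimal finite dicuts. They also proved it for digraphs with no infinite minimal dicut and for rayless digraphs. We show that a topological separation condition is enough. Call an end, or an edge-end, \textbf{mixed} if each of its neighborhoods contains both a source and a sink.

\begin{theorem}[Lucchesi--Younger Theorem without mixed ends]\label{t2}
Every digraph with no mixed end has a nested optimal pair. In particular, so does every digraph with no mixed edge-end.
\end{theorem}

The hypothesis holds if $D$ is rayless, and also if a finite edge set meets all finite dicuts. More importantly, it holds whenever some finite set $S\subseteq V$ reaches every vertex by directed paths, because then every source meets $S$. We do not settle the conjecture for digraphs with mixed ends.

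\section{Suitable entering edges}\label{s2}

Both main results rest on a single statement about intersecting families, whose finite version is due to Frank \cite{frank}. Throughout this section, every vertex of $D$ is reached from a fixed vertex $r$ by a directed path.

\begin{definition}[Kernel systems]
A \textbf{kernel system} is a family $\F$ of nonempty subsets of $V\setminus\{r\}$ such that $\delta^-(X)$ is finite for every $X\in\F$, and $X\cap Y,\,X\cup Y\in\F$ whenever $X,Y\in\F$ intersect. It is \textbf{tame} if every $v\in V$ has a countable subfamily $\F_v\subseteq\F$ with the following property: whenever $v\in Y\in\F$, some $X\in\F_v$ satisfies $\delta^-(X)\subseteq\delta^-(Y)$.
\end{definition}

Every kernel system is tame when $E$ is countable. Lemma \ref{bonds} will show that those arising in our applications are tame in any digraph.

\begin{theorem}\label{kernel}
Every tame kernel system $\F$ has a laminar subfamily $\mathcal{L}$ such that the sets $\delta^-(X)$, for $X\in\mathcal{L}$, are pairwise disjoint, and some edge set lying on them enters every member of $\F$.
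\end{theorem}

Fix a kernel system $\F$. For $X\in\F$, let $H(X)$ be the set of heads of the edges in $\delta^-(X)$, which is a finite nonempty subset of $X$. Given $K\subseteq E$, a $K$\textbf{-free set} is a member of $\F$ that $K$ does not enter. An edge that enters $X\cap Y$ or $X\cup Y$ enters $X$ or $Y$. Hence, the intersection and the union of two intersecting $K$-free sets are again $K$-free. The letters $S$ and $T$ denote finite vertex sets, and we abbreviate $S\cup\{v\}$ to $S+v$.

Once a set $X$ and an edge $a\in\delta^-(X)$ are selected, no other edge entering $X$ may be used. We then have to enter the members of $\F$ inside $X$ by means of sets that avoid $H(X)$. In the next definition, $L(S)$ should be read as the set of edges that remain available when $S$ has to be avoided.

\begin{definition}[Cells and supplies]\label{supply}
Let $L$ assign an edge set $L(S)$ to every finite $S\subseteq V$. For $X\in\F$ and $a\in\delta^-(X)$, the pair $(X,a)$ is a \textbf{cell} of $L$, with \textbf{entry} $a$, if every $L(H(X))$-free subset of $X$ contains $h(a)$. The cell \textbf{avoids} $S$ if $X\cap S=\emptyset$. We call $L$ a \textbf{supply} if the following hold for all finite $S,S'\subseteq V$:
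\begin{itemize}
\item[$(S1)$] no edge of $L(S)$ has its head in $S$, and $L(S')\subseteq L(S)$ if $S\subseteq S'$;
\item[$(S2)$] every $L(S)$-free set meets $S$;
\item[$(S3)$] if $Y$ is $L(S)$-free and $S'\cap Y\subseteq S\cup H(Y)$, then every edge of $L(S)$ with head in $Y$ belongs to $L(S')$;
\item[$(S4)$] the entry of every cell that avoids $S$ belongs to $L(S)$.
\end{itemize}
A supply is \textbf{exact} if, for every $S$, each edge of $L(S)$ is the entry of a cell that avoids $S$.
\end{definition}

By $(S1)$, every $X\in\F$ is $L(H(X))$-free. We first record three ways of obtaining cells.

\begin{lemma}\label{cells}
The statements below hold for every supply $L$:
\begin{itemize}
\item[$i)$] If $Y$ is $L(T)$-free, $a\in\delta^-(Y)$ and every $L(T)$-free subset of $Y$ contains $h(a)$, then $(Y,a)$ is a cell;
\item[$ii)$] If $(X,a)$ is a cell with $X\cap S\subseteq H(X)$ and $Y$ is an $L(S)$-free set that meets $X$, then $(X\cap Y,a)$ is a cell. In particular, $h(a)\in Y$;
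\item[$iii)$] If moreover $X\cap S=\emptyset$ in $ii)$, then there is a cell $(Z,a)$ with $Z\subseteq (X\cap Y)\setminus H(Y)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i)$, axiom $(S3)$ shows that the edges of $L(T)$ with head in $Y$ belong to $L(H(Y))$. Thus, every $L(H(Y))$-free subset of $Y$ is $L(T)$-free and contains $h(a)$.

For $ii)$, apply $(S3)$ to the $L(H(X))$-free set $X$: the edges of $L(H(X))$ with head in $X$ belong to $L(S)$. They enter neither $X$ nor $Y$, so $X\cap Y$ is $L(H(X))$-free. As $(X,a)$ is a cell, this set and all its $L(H(X))$-free subsets contain $h(a)$. Since $t(a)\notin X$, the edge $a$ enters $X\cap Y$ and $i)$ applies.

For $iii)$, put $X'=X\cap Y$. Each $v\in X'\cap H(Y)$ is the head of an edge $e$ that enters both $Y$ and $X'$. We have $e\notin L(S)$, so $(X',e)$ is not a cell by $(S4)$. Hence, some $L(H(X'))$-free set $Y_v\subseteq X'$ misses $v$. All these finitely many sets contain $h(a)$, because $(X',a)$ is a cell. Their intersection with $X'$ is an $L(H(X'))$-free set $Z$, and $(Z,a)$ is a cell by $i)$.
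\end{proof}

The next lemma is the recursive step of our construction. It adds a prescribed vertex to $S$, at the price of selecting at most one cell.

\begin{lemma}\label{step}
Let $L$ be an exact supply, and let $P\subseteq E$ be such that $P\cup L(S)$ enters every member of $\F$. Suppose that $w\notin S$ is the head of an edge with tail in $S$. Then, one of the following holds:
\begin{itemize}
\item[$i)$] $P\cup L(S+w)$ enters every member of $\F$;
\item[$ii)$] there is a cell $(Z,b)$ avoiding $S$ such that $w\in H(Z)$ and $P\cup\{b\}\cup L(S\cup H(Z))$ enters every member of $\F$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $K=P\cup L(S+w)$ and suppose that there is a $K$-free set $Y_0$. Every $K$-free set is entered by an edge of $J:=L(S)\setminus L(S+w)$. For each $b\in J$, exactness gives a cell $(Z_b,b)$ that avoids $S$. By $(S4)$, every cell with entry $b$ that avoids $S$ contains $w$. The edge from $S$ to $w$ then enters it, so that $w\in H(Z_b)$.

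We claim that every $K$-free set $Y$ contains $w$ and the heads of all edges in $J$. Whenever $Y$ meets $Z_b$, Lemma \ref{cells} $ii)$, applied to $S+w$, shows that $(Z_b\cap Y,b)$ is a cell. In this case, $Y$ contains $h(b)$ and $w$. This happens for some $b$, since $J$ enters $Y$. Therefore $w\in Y$, and so it happens for every $b\in J$.

In particular, finite unions of $K$-free sets are $K$-free. Suppose that each edge in the finite set $J\cap\delta^-(Y_0)$ has its tail in some $K$-free set. Then, a single $K$-free set $Y\supseteq Y_0$ contains all these tails. However, an edge of $J$ that enters $Y$ has its head in $Y_0$ by the claim, and thus belongs to $J\cap\delta^-(Y_0)$. This contradiction provides an edge $b\in J$ whose tail lies in no $K$-free set.

Define $Z=Z_b\cap Y_0$ and $S'=S\cup H(Z)$. As seen above, $(Z,b)$ is a cell that avoids $S$, and $w\in H(Z)$. Suppose for a contradiction that some $Y$ is $(P\cup\{b\}\cup L(S'))$-free. There are two cases:
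\begin{itemize}
\item \texttt{The set $Y$ meets $Z$.} Lemma \ref{cells} $ii)$ gives $h(b)\in Y$, and hence $t(b)\in Y$. By the choice of $b$, the set $Y\cup Y_0\in\F$ is entered by some $e\in K$. Then $e$ enters $Y$, we have $h(e)\notin Y_0$, and $e\in L(S+w)$. Let $(X,e)$ be a cell that avoids $S+w$. By Lemma \ref{cells} $ii)$, the set $X$ is disjoint from $Y_0$, which contains $H(Z)$. Thus, $(S4)$ yields $e\in L(S')$, a contradiction.
\item \texttt{The set $Y$ misses $Z$.} By hypothesis, $L(S)$ enters $Y$. Choose a finite $T\supseteq S$ for which $L(T)\cap\delta^-(Y)$ is nonempty and as small as possible. Fix an edge $e$ in this set and a cell $(X,e)$ that avoids $T$. Since $e\notin L(T\cup H(X))$, the choice of $T$ makes $Y$ an $L(T\cup H(X))$-free set. By Lemma \ref{cells} $ii)$, $(X\cap Y,e)$ is a cell. It avoids $S'$, so that $e\in L(S')$, again a contradiction.\qedhere
\end{itemize}
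\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
We use the fact that every kernel system has an exact supply, which is Lemma \ref{exact} in the next section. Our first aim is a transfinite sequence of pairs $(X_i,a_i)$, with $X_i\in\F$ and $a_i\in\delta^-(X_i)$, such that the set $F$ of all the edges $a_i$ enters every member of $\F$ and
\begin{equation}\label{avoid}
X_j\cap H(X_i)=\emptyset\quad\text{whenever } i<j.
\end{equation}
Along with the sequence, we enlarge a set $W\subseteq V$ that is initially empty. It always contains $H(X_i)$ for the pairs already chosen, and their edges $a_i$ enter every member of $\F$ that meets $W$. Both properties are preserved by unions at limit stages, and the construction stops when $W=V$.

Suppose that $w_0\in V\setminus W$. Let $L$ be an exact supply for the kernel system $\F'=\{X\in\F: X\cap W=\emptyset\}$. We define increasing sequences of finite sets $S_n\subseteq V$ and $P_n\subseteq E$ so that $P_n\cup L(S_n)$ enters every member of $\F'$. By $(S2)$, we may start with $S_0=\{r\}$ and $P_0=\emptyset$. Each step applies Lemma \ref{step}. In its first case, we set $S_{n+1}=S_n+w$ and $P_{n+1}=P_n$. In the second, we set $S_{n+1}=S_n\cup H(Z)$ and $P_{n+1}=P_n\cup\{b\}$, and we append $(Z,b)$ to our sequence. Since $Z$ misses $W\cup S_n$, condition (\ref{avoid}) is preserved.

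Any prescribed vertex can be added in finitely many steps, by following a directed path from $r$. Hence, the usual bookkeeping ensures that $M=\bigcup_n S_n$ contains $w_0$, and that it contains $H(X)$ whenever $v\in M$ and $X\in\F_v$. Now, let $Y\in\F$ contain a vertex $v\in M$, and take $X\in\F_v$ with $\delta^-(X)\subseteq\delta^-(Y)$. If $X$ meets $W$, an edge chosen earlier enters it. Otherwise, $X\in\F'$ and $H(X)\subseteq S_n$ for some $n$, so that $P_n$ enters $X$ by $(S1)$. In both cases, a chosen edge enters $Y$. We can therefore replace $W$ by $W\cup M$, which completes the recursion.

By (\ref{avoid}), the sets $\delta^-(X_i)$ are pairwise disjoint, and so $F$ lies on them. It remains to achieve laminarity. A vertex $v$ belongs to only finitely many sets $X_i$, since a directed path from $r$ to $v$ enters them through distinct edges. Thus,
$$X_j^*:=\bigcap\{X_i: i\leq j \text{ and } h(a_j)\in X_i\}$$
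is a member of $\F$, and (\ref{avoid}) gives $a_j\in\delta^-(X_j^*)\subseteq\delta^-(X_j)$. Suppose that $X_i^*$ meets $X_j^*$ for some $i<j$. An edge of $F$ enters $X_i^*\cap X_j\in\F$. By (\ref{avoid}) it does not enter $X_i^*$, so it enters $X_j$ and equals $a_j$. Hence $h(a_j)\in X_i^*$, from which $X_j^*\subseteq X_i^*$ follows. The sets $X_j^*$ therefore form the claimed family $\mathcal{L}$.
\end{proof}

In order to apply this theorem to uncountable digraphs, we need to verify tameness. The observation below uses only that $D$ is connected:

\begin{lemma}\label{bonds}
For every $v\in V$ there is a countable family $\mathcal{X}_v$ of $r$-sets such that, for every $r$-set $Y$ containing $v$, some $X\in\mathcal{X}_v$ satisfies $\delta^-(X)\subseteq\delta^-(Y)$ and $\delta^+(X)\subseteq\delta^+(Y)$.
\end{lemma}
\begin{proof}
Let $\mathcal{X}_v$ comprise the $r$-sets $X$ for which $\delta(X)$ is a $\subseteq$-minimal edge set separating $r$ from $v$. Any graph has only finitely many such edge sets of size at most $k$. This follows by induction on $k$: each of them contains an edge $e$ of a fixed $r-v$ path, and its other edges form a minimal separator once $e$ is deleted. As $\delta(X)$ determines $X$, the family $\mathcal{X}_v$ is countable.

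Given $Y$, let $Y'$ be the vertex set of the component of $D[Y]$ that contains $v$. Let $X$ be the complement of the component of $D-Y'$ that contains $r$. Both sides of $\delta(X)$ are connected, and each edge of this cut joins a vertex of $Y'\subseteq X$ to a vertex outside $Y$. Thus, $X\in\mathcal{X}_v$ is as required.
\end{proof}

Costs can now be handled by subdividing edges:

\begin{reptheorem}{t1}
For every $c:E\to\{0,1,2,\dots\}$, there are a pseudo-arborescence $F$ with root $r$ and a nonnegative integer function $y$ on the $r$-sets, with laminar support, such that $\sum\{y(X): e\in\delta^-(X)\}\leq c(e)$ for every edge $e$, with equality on $F$, and exactly one edge of $F$ enters each set in the support of $y$.
\end{reptheorem}
\begin{proof}
Let $\F_0$ be the family of $r$-sets that are entered by no edge of cost $0$. Obtain $D'$ from $D$ by turning each edge $e$ of positive cost into a directed path $Q_e$ with $c(e)$ edges. A \textbf{lift} of $X\in\F_0$ is a set $X'\subseteq V(D')$ with $X'\cap V=X$ that satisfies the following conditions:
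\begin{itemize}
\item if $h(e)\notin X$, then $X'$ contains no inner vertex of $Q_e$;
\item if $h(e)\in X$, then $X'$ contains a final segment, possibly empty, of the inner vertices of $Q_e$. For all but finitely many such $e$, it contains all of them.
\end{itemize}
Only finitely many edges enter $X'$. At most one of them lies in any given $Q_e$, and exactly one does if $e\in\delta^-(X)$. Two lifts that intersect share a vertex of $V$, so the lifts form a kernel system $\F$ in $D'$.

This system is tame. Indeed, given $w\in V(D')$, put $v=w$ if $w\in V$, and $v=h(e)$ if $w$ is an inner vertex of $Q_e$. Each $X\in\mathcal{X}_v\cap\F_0$ has finitely many lifts that contain all the paths $Q_e$ with both endpoints in $X$, and we let $\F_w$ consist of these. If $w$ lies in a lift $Y'$ of $Y$, then $v\in Y$, and Lemma \ref{bonds} gives $X\in\mathcal{X}_v\cap\F_0$ with $\delta^-(X)\subseteq\delta^-(Y)$. By using on $\delta^-(X)$ the same final segments as $Y'$, we obtain $X'\in\F_w$ with $\delta^-(X')\subseteq\delta^-(Y')$.

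Let $\mathcal{L}$ and $F'$ be the family and the edge set provided by Theorem \ref{kernel}. Define $y(X)$ as the number of lifts of $X$ in $\mathcal{L}$, which is $0$ if $X\notin\F_0$. The support of $y$ is laminar. Since no edge enters two members of $\mathcal{L}$, the required inequalities hold and $y$ is finite.

Let $F$ consist of the edges of cost $0$ and the edges $e$ with $E(Q_e)\subseteq F'$. If $F$ did not enter some $X\in\F_0$, we could choose a lift of $X$ that $F'$ does not enter. Hence, $F$ enters every $r$-set. If $X$ has a lift in $\mathcal{L}$, distinct edges of $F$ entering $X$ would yield distinct edges of $F'$ entering that lift, so there is only one. Now, let $e\in F$ have positive cost. Each edge of $Q_e$ is the unique edge of $F'$ that enters some $X'\in\mathcal{L}$, and then the edge of $F$ that enters $X'\cap V$ must be $e$. This gives $c(e)$ distinct members of $\mathcal{L}$, proving the equality for $e$.

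Finally, as all the sets $\delta^-(X)$ are finite, Zorn's Lemma provides a pseudo-arborescence contained in $F$. It inherits the properties just verified.
\end{proof}

In particular, optimal pseudo-arborescences exist in a sense that stays meaningful when all of them have infinite cost:

\begin{corollary}
If $F$ is as in Theorem \ref{t1}, then $c(F\setminus F^*)\leq c(F^*\setminus F)$ for every pseudo-arborescence $F^*$ with root $r$.
\end{corollary}
\begin{proof}
The cost of $F\setminus F^*$ is the sum of $y(X)$ over the sets $X$ that it enters. Each such $X$ with $y(X)>0$ is entered by $F^*\setminus F$, so the inequalities in Theorem \ref{t1} give the claim.
\end{proof}

\section{Pruning supplies and separating sources from sinks}\label{s3}

We still have to show that exact supplies exist. It is easy to find a supply that is too generous, and we shall remove its superfluous edges one at a time. The delicate point is that removing an edge may destroy cells for other edges. Axiom $(S3)$ is what allows us to discard these edges in the same step without losing $(S2)$.

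\begin{lemma}\label{exact}
Every kernel system has an exact supply.
\end{lemma}
\begin{proof}
The assignment $L(S)=\{e\in E: h(e)\notin S\}$ is a supply, because its $L(S)$-free sets $Y$ satisfy $H(Y)\subseteq S$. Order assignments by pointwise inclusion, and note that every cell of an assignment is a cell of any larger one. Consider the pointwise intersection $L$ of a chain of supplies. Since $\delta^-(Y)$ is finite for $Y\in\F$, an $L(S)$-free set is $L_i(S)$-free for some $L_i$ in the chain, and hence for all smaller ones. These two remarks show that $L$ is a supply. By Zorn's Lemma, we can thus fix a minimal supply $L$.

Suppose that $L$ is not exact. Then, some $u\in L(S_0)$ is the entry of no cell that avoids $S_0$. Write $h=h(u)$. We divide the finite sets $S\subseteq V$ into three types, and define $L'(S)$ accordingly:
\begin{itemize}
\item \texttt{Type 1:} some cell with entry $u$ avoids $S$. Put $L'(S)=L(S)$;
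\item \texttt{Type 2:} there is no such cell, and $u$ enters no $L(S+h)$-free set. Put $L'(S)=L(S)\setminus\{u\}$;
\item \texttt{Type 3:} there is no such cell, but $u$ enters an $L(S+h)$-free set. Put $L'(S)=L(S+h)$.
\end{itemize}
We always have $L(S+h)\subseteq L'(S)\subseteq L(S)$, and $u\notin L'(S_0)$. Hence, we reach a contradiction by proving that $L'$ is a supply. Two remarks will be useful:
\begin{itemize}
\item[$(a)$] If $S$ has type 1 or 2, every $L'(S)$-free set is $L(S)$-free. For type 2, such a set is $L(S+h)$-free, so $u$ does not enter it;
\item[$(b)$] If $S$ has type 2 or 3, every $L(T)$-free set that misses $S$ and is entered by $u$ has an $L(T)$-free subset missing $h$. This follows from Lemma \ref{cells} $i)$.
\end{itemize}

\texttt{Axiom $(S1)$.} The type of $S$ cannot decrease when $S$ grows, so $L'$ inherits $(S1)$ from $L$.

\texttt{Axiom $(S2)$.} By $(a)$, we may assume that $S$ has type 3. Let $Y_1$ be an $L(S+h)$-free set entered by $u$, and suppose that an $L(S+h)$-free set $Y$ misses $S$. Then $h\in Y$ by $(S2)$ for $L$, and so $u$ enters $Y\cap Y_1$. By $(b)$, some $L(S+h)$-free subset of $Y\cap Y_1$ misses $S+h$. This contradicts $(S2)$ for $L$.

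\texttt{Axiom $(S3)$.} Let $Y$ be $L'(S)$-free, let $S'\cap Y\subseteq S\cup H(Y)$ and let $e\in L'(S)$ have its head in $Y$. The set $Y$ is $L(S+h)$-free, so $(S3)$ for $L$ shows that
\begin{equation}\label{transfer}
\text{every edge of } L(S+h) \text{ with head in } Y \text{ belongs to } L(S'+h).
\end{equation}
As $L(S'+h)\subseteq L'(S')$, this settles the case in which $S$ has type 3. Otherwise, $Y$ is $L(S)$-free by $(a)$, and therefore $e\in L(S')$. If $h\notin Y$, we even obtain $e\in L(S'+h)\subseteq L'(S')$. Assume then that $h\in Y$.

If $S$ has type 1, Lemma \ref{cells} $iii)$ gives a cell $(Z,u)$ with $Z\subseteq Y\setminus(S\cup H(Y))$. This cell avoids $S'$, so $S'$ has type 1 and $e\in L'(S')$. If $S$ has type 2, then $e\neq u$, and it suffices to see that $S'$ does not have type 3. Suppose that $u$ enters an $L(S'+h)$-free set $Y_1$. By (\ref{transfer}), the set $Y\cap Y_1$ is $L(S+h)$-free. Since $u$ enters it, this contradicts the type of $S$.

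\texttt{Axiom $(S4)$.} Let $(X,a)$ be a cell of $L'$ that avoids $S$. It is also a cell of $L$. Thus $a\in L(S)$, and $a\neq u$ unless $S$ has type 1. It remains to prove that $a\in L(S+h)$ when $S$ has type 3.

In this case, $T:=S\cup H(X)$ also has type 3. By $(S3)$ for $L'$, the edges of $L'(H(X))$ with head in $X$ belong to $L'(T)=L(T+h)$. Hence, every $L(T+h)$-free subset of $X$ contains $h(a)$. We claim that one such subset $Y$ misses $h$. If $h\notin X$, take $Y=X$. Otherwise, choose an $L(S+h)$-free set $Y_1$ entered by $u$, and apply $(b)$ to the $L(T+h)$-free set $X\cap Y_1$. Now $a$ enters $Y$, and $(Y,a)$ is a cell of $L$ by Lemma \ref{cells} $i)$. It avoids $S+h$, so that $a\in L(S+h)$.
\end{proof}

The proofs of Theorems \ref{kernel} and \ref{t1} are now complete. From here on, $D$ is an arbitrary connected digraph. Its finite dicuts form a kernel system as soon as some vertex is always on the same side of them:

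\begin{corollary}\label{rooted}
If some vertex $r$ of $D$ belongs to no sink, or to no source, then $D$ has a nested optimal pair.
\end{corollary}
\begin{proof}
Reversing all edges if necessary, assume that $r$ belongs to no sink. Add to $D$ a reversed copy of each edge. Every vertex is now reached from $r$, and the edges that enter a sink of $D$ are still those of its dicut. The sinks of $D$ thus form a kernel system in the new digraph, which is tame by Lemma \ref{bonds} applied to $D$. Theorem \ref{kernel} gives the claimed pair.
\end{proof}

In order to combine regions without sinks and regions without sources, we recall the finite theorem:

\begin{theorem}[\cite{ly}, Lucchesi--Younger]\label{lyfinite}
In a finite connected digraph, the maximum number of disjoint dicuts equals the minimum size of an edge set that meets every dicut.
\end{theorem}

For $C\subsetneq V$, let $D_C$ be obtained from $D$ by identifying $V\setminus C$ to a single vertex $z_C$ and deleting loops. Its finite dicuts are precisely the finite dicuts of $D$ that have a side contained in $C$. The next proof uses the classical uncrossing argument, as in \cite{lovasz}, and a compactness argument in the style of \cite{gollinheuer}.

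\begin{lemma}\label{glue}
Let $S\subseteq V$ be finite, nonempty and connected. If $D_C$ has a nested optimal pair for every component $C$ of $D-S$, then so does $D$.
\end{lemma}
\begin{proof}
Let $F_0$ and $\B_0$ be the unions of the edge sets and of the families in the given pairs. The members of $\B_0$ are disjoint and nested, and $F_0$ lies on $\B_0$. Let $K$ be the edge set of a spanning tree of $D[S]$. Recall that a minimal nonempty cut, or \textbf{bond}, has connected sides. A bond that misses $K$ has $S$ on one side, so its other side is contained in a component of $D-S$. Since every finite dicut is a disjoint union of dicuts that are bonds, $F_0\cup K$ meets all finite dicuts.

Consider the families $\B$ of disjoint finite dicuts that differ from $\B_0$ in finitely many members. Each member of $\B\setminus\B_0$ contains an edge of $K$, or the edge of $F_0$ from a member of $\B_0\setminus\B$. Hence, the \textbf{gain} $|\B\setminus\B_0|-|\B_0\setminus\B|$ is at most $|K|$. Fix $\B$ of maximum gain. All its members are bonds, as any other could be split.

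If a bond $B'$ crosses a finite bond $B$, each side of $B'$ is connected and meets both sides of $B$, so it contains an endpoint of an edge of $B$. Therefore, $B'$ meets any fixed finite connected subgraph that contains $B$. It follows that each member of $\B$ crosses only finitely many others. Since $\B_0$ is nested, $\B$ has finitely many crossing pairs, and we choose $\B$ so that their number is minimum.

Suppose that $X$ and $Y$ are the sinks of two crossing members. Then, $\delta(X\cap Y)$ and $\delta(X\cup Y)$ are disjoint dicuts with the same union as $\delta(X)$ and $\delta(Y)$. They are nested, and any other cut crosses at most as many of them as it crosses among $\delta(X)$ and $\delta(Y)$. Exchanging the two pairs preserves the gain and decreases the number of crossing pairs. This contradiction shows that $\B$ is nested.

It remains to choose one edge from each member of $\B$ so that every finite dicut is met. By the compactness of the product of the finite sets in $\B$, it suffices to meet the members of a given finite nonempty family $\mathcal{C}$ of finite dicuts. Let $\mathcal{A}$ be the finite set of members of $\B$ that intersect $\bigcup\mathcal{C}$, and put $W=\bigcup\mathcal{A}\cup\bigcup\mathcal{C}$. Contracting all edges outside $W$ gives a finite digraph whose dicuts are those of $D$ contained in $W$. Since $W$ misses the members of $\B\setminus\mathcal{A}$ and the gain of $\B$ is maximum, $\mathcal{A}$ is a largest family of disjoint dicuts in this digraph. By Theorem \ref{lyfinite}, some set of $|\mathcal{A}|$ edges meets all its dicuts. This set lies on $\mathcal{A}$ and meets every member of $\mathcal{C}$, as required.
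\end{proof}

As in \cite{aurichireal}, we turn a condition on neighborhoods of ends into a combinatorial separation by means of a theorem due to Kurkofka, Melcher and Pitz. Recall that a rooted tree $T$ in a graph is \textbf{normal} if the endpoints of every path that meets $T$ precisely in those endpoints are comparable in the tree-order. In this case, two incomparable vertices of $T$ are separated in the graph by the set of their common predecessors.

\begin{theorem}[\cite{kmp}, Theorem 1]\label{normal}
In a connected graph $G$, fix a neighborhood $C(S_\omega,\omega)$ for each end $\omega$. Then, there is a rayless normal tree $T$ in $G$ such that every component of $G-T$ is contained in one of these neighborhoods.
\end{theorem}

\begin{reptheorem}{t2}
Every digraph with no mixed end has a nested optimal pair. In particular, so does every digraph with no mixed edge-end.
\end{reptheorem}
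\begin{proof}
By Theorem \ref{normal}, there is a rayless normal tree $T$ such that each component $C$ of $D-T$ contains no source or contains no sink. Accordingly, $z_C$ belongs to no sink or to no source of $D_C$. By Corollary \ref{rooted}, all these digraphs $D_C$ have nested optimal pairs.

Suppose that $D$ has none. We shall construct a ray $t_0t_1t_2\dots$ in $T$, starting at its root. Along with it, we choose components $C_n$ of $D-\{t_0,\dots,t_n\}$ such that $D_{C_n}$ has no nested optimal pair and all vertices of $T$ in $C_n$ lie above $t_n$. Lemma \ref{glue}, applied to $S=\{t_0\}$, provides $C_0$.

Assume that $C_n$ is defined. It meets $T$, since otherwise it would be a component of $D-T$. Hence, it contains a successor $t_{n+1}$ of $t_n$. By normality, all other vertices of $T$ in $C_n$ lie above $t_{n+1}$. The set $\{z_{C_n},t_{n+1}\}$ is connected in $D_{C_n}$. Applying Lemma \ref{glue} to it, we find a component $C_{n+1}$ of $D[C_n]-t_{n+1}$ such that $D_{C_{n+1}}$ has no nested optimal pair. This continues the recursion, contradicting the fact that $T$ is rayless.

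For the last assertion, let $\omega$ be an end and let $\omega'$ be the edge-end that contains its rays. If $S$ is the set of endpoints of a finite $K\subseteq E$, then $C(S,\omega)\subseteq C_E(K,\omega')$. Thus, $\omega'$ is mixed whenever $\omega$ is.
\end{proof}

\end{document}
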